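\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf Aronson--B\'enilan estimates for arbitrary positive solutions of the porous medium equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\bf Abstract.} We prove a local Li--Yau type estimate for positive solutions of $u_t=\Delta u^m$, $m>1$, under a lower Ricci curvature bound. It has the optimal parameter $\alpha=1$ and the optimal coefficient of $1/t$, and it involves no upper bound on the solution. Consequently the Aronson--B\'enilan estimate and the sharp Harnack inequality hold for every positive solution on a complete manifold of nonnegative Ricci curvature. Under a negative lower bound we also obtain explicit global estimates, one of which has the best possible curvature constant. Finally, we show that the stronger inequality suggested by the travelling waves of hyperbolic space is false.
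\end{quotation}

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold with $n\ge2$. We consider positive, and therefore smooth, solutions of the porous medium equation
\begin{equation}\label{pme}
u_t=\Delta u^m,\qquad m>1.
\end{equation}
The pressure $v=\frac m{m-1}u^{m-1}$ satisfies $v_t=(m-1)v\Delta v+|\nabla v|^2$. Throughout,
\[
a=\frac{n(m-1)}{n(m-1)+2},\qquad b=1-a .
\]
On $\mathbb R^n$, Aronson and B\'enilan \cite{AB} discovered the estimate
\begin{equation}\label{AB}
\frac{|\nabla v|^2}{v}-\frac{v_t}{v}=-(m-1)\Delta v\le\frac at ,
\end{equation}
whose counterpart for the heat equation is the Li--Yau inequality \cite{LY}. In view of the uniqueness theorem of Dahlberg and Kenig \cite{DK}, it requires no growth condition there. On noncompact manifolds the basic result is the following.

\begin{thmA}[Lu--Ni--V\'azquez--Villani \cite{LNVV}]
Let $u$ be a positive solution of \eqref{pme} on $M^n\times[0,T]$. If $\Ric\ge0$ and $v=o(d(x,p)^2)$ uniformly in $t$, then \eqref{AB} holds. If $\Ric\ge-K$, $K\ge 0$, and $\bar v=\sup v<\infty$, then for $\alpha>1$
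\[
\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\le a\alpha^2\Big(\frac1t+\frac{(m-1)K\bar v}{\alpha-1}\Big).
\]
\end{thmA}

Theorem A comes from a local estimate, which Huang, Huang and Li sharpened by halving the curvature term. We write their cut-off term in its scale-invariant form.

\begin{thmB}[Huang--Huang--Li \cite{HHL}]
Let $\Ric\ge-K$ on $B_p(2R)$, let $u$ be a positive solution, and let $\bar v=\max_{B_p(2R)\times[0,T]}v$. For $\alpha>1$ one has on $B_p(R)$, with $C=C(n)$,
\begin{align*}
\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\le\Big\{\frac{Ca\alpha^2m\sqrt{\bar v}}{R\sqrt{\alpha-1}}
&+\sqrt a\,\alpha\Big[\frac1t+\frac{(m-1)K\bar v}{2(\alpha-1)}\\
&+\frac{C(m-1)\bar v}{R^2}\big(1+\sqrt KR\coth(\sqrt KR)\big)\Big]^{1/2}\Big\}^2 .
\end{align*}
\end{thmB}

This estimate depends on $\bar v$ and degenerates as $\alpha\to1$. The later estimates known to us also depend on bounds for the solution. Qian and Zhang \cite{QZ} proved a nonlinear refinement in the spirit of \cite{BQ}, with $K\bar v$ as a parameter. The estimates obtained by Moser iteration by Huang and Shen \cite{HS} and by Hao and Wang \cite{HW} involve upper and lower bounds for $v$. Qian and Zhang did remove $\bar v$ for a range of exponents $m<1$, but they doubted that any estimate of the form $|\nabla u|^2\le Q(t,u_t,u)$ could hold when $m>1$ and $K>0$. A local estimate with $\alpha=1$ was known in dimension one; see the discussion in \cite[\S2]{LNVV}.

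Our main result removes both $\bar v$ and the condition $\alpha>1$.

\begin{theorem}\label{T1}
Let $\Ric\ge-K$ on $B_p(2R)$, $K\ge0$, and let $u$ be a positive solution of \eqref{pme} on $B_p(2R)\times(0,T]$. Put $\omega=\sqrt K+1/R$. Then on $B_p(R)\times(0,T]$
\begin{equation}\label{main}
\frac{|\nabla v|^2}{v}-\frac{v_t}{v}\le\frac at+C\omega\sqrt{|\nabla v|^2+\frac{bv}t}+C\omega^2v ,
\end{equation}
where $C$ depends only on $n$ and $m$.
\end{theorem}

In particular, an estimate of the type of Theorem B holds with the value of $v$ at the point in place of $\bar v$, and with $2\alpha-1$ in place of $\alpha^2$ in the time term. This is an estimate of the form doubted in \cite{QZ}.

\begin{corollary}\label{C1}
In the setting of Theorem \ref{T1}, for every $\alpha>1$,
\[
\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\le\frac{a(2\alpha-1)}t+\frac{C(n,m)\alpha^2}{\alpha-1}\Big(K+\frac1{R^2}\Big)v .
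\]
\end{corollary}

Since no bound on $v$ appears, the radius can be sent to infinity for any solution.

\begin{corollary}\label{C2}
If $\Ric\ge-K$ on $M^n$, every positive solution on $M^n\times(0,T]$ satisfies \eqref{main} with $\omega=\sqrt K$. If $\Ric\ge0$, every positive solution satisfies \eqref{AB}.
\end{corollary}

Integration gives a Harnack inequality, which on $\mathbb R^n$ goes back to Auchmuty and Bao \cite{AuB}. It shows that the pressure of a positive solution always grows at most quadratically.

\begin{corollary}\label{C3}
If $\Ric\ge0$, every positive solution on $M^n\times(0,T]$ satisfies, for $0<t_1<t_2\le T$,
\[
t_1^a\,v(x_1,t_1)\le t_2^a\,v(x_2,t_2)+\frac{b\,d(x_1,x_2)^2}{4(t_2^b-t_1^b)} .
\]
\end{corollary}

\begin{remark}
The Barenblatt solutions are limits of positive solutions and give equality in \eqref{AB} where they are positive. So neither $\alpha=1$ nor the constant $a$ in \eqref{main} can be lowered. Unlike the constant in Theorem B, our $C$ depends on $m$, and we do not claim that it is uniform as $m\to1$. The next two theorems have explicit constants.
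\end{remark}

\begin{theorem}\label{T2}
Let $\Ric\ge-K$ on $M^n$, $K\ge0$, and let $u$ be a positive solution on $M^n\times(0,T]$ with $\bar v=\sup v<\infty$. Then
\begin{equation}\label{bdd}
\frac{|\nabla v|^2}{v}-\frac{v_t}{v}\le\frac at+\frac{2(m-1)}{2m-1}K(\bar v-v).
\end{equation}
\end{theorem}

For the heat equation on closed manifolds, estimates with $\alpha=1$ under a negative curvature bound are due to Zhang \cite{Z}; see also \cite{SWZ}.

To state the estimate with the sharp curvature constant, put
\[
\beta=\frac{m-1}{m}\sqrt{(n-1)K},\qquad P=\sqrt{|\nabla v|^2+\frac{bv}t},
\]
and recall the B\'enilan--Crandall inequality \cite{BC}
\begin{equation}\label{BC}
v_t+\frac vt\ge0 .
\end{equation}
All bounded solutions satisfy \eqref{BC} when $\Ric\ge-K$; a proof is included in Section 3.

\begin{theorem}\label{T3}
Let $\Ric\ge-K$ on $M^n$, $K\ge0$, and let $u$ be a positive solution on $M^n\times(0,T]$ satisfying \eqref{BC}. Then
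\begin{equation}\label{sharp}
v_t+\frac vt\ge P^2\Big(1-\frac{\beta v}{P}\Big)_+^{\,j}
\end{equation}
with $j=2+\frac1{n-1}$. If $m\le2(n-1)$, one may take $j=2$, that is,
\[
\sqrt{|\nabla v|^2+\frac{bv}t}\le\sqrt{v_t+\frac vt}+\beta v .
\]
The constant $\beta$ cannot be decreased for any exponent $j$, even among bounded solutions.
\end{theorem}

\begin{remark}
For $K=0$, \eqref{sharp} is \eqref{AB}. For stationary solutions it gives, as $t\to\infty$, the sharp form $|\nabla\log h|\le\sqrt{(n-1)K}$ of Yau's estimate for the harmonic function $h=u^m$; see \cite{LW}.
\end{remark}

\begin{remark}\label{R3}
On hyperbolic space, with metric $dx^2+e^{2x}|dy|^2$ and $K=n-1$, the functions
\begin{equation}\label{wave}
v=e^{-\beta(x-ct)}-c/\beta,\qquad c\in\mathbb R,
\end{equation}
solve the pressure equation where they are positive; see \cite{V15} for a related wave. They satisfy
\[
-(m-1)\Delta v=\beta|\nabla v|,\qquad |\nabla v|=\beta v+c .
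\]
For $c<0$ they are positive everywhere and violate \eqref{BC} for large $t$, so this hypothesis cannot be omitted from Theorem \ref{T3}. For large $c>0$, approximating them on a ball by positive solutions and evaluating near the front shows that the gradient term on the right of \eqref{main} is needed.
\end{remark}

For $c\ge0$ the waves \eqref{wave} give equality in \eqref{sharp} with $j=1$ in the limit $t\to\infty$. It is therefore natural to expect that $j=1$ is the optimal exponent. This is false in every dimension and for every $m>1$.

\begin{theorem}\label{T4}
Fix $n\ge2$, $m>1$, $K>0$ and $j\ge1$. Suppose that \eqref{sharp} holds for all bounded positive solutions on all complete $n$-manifolds with $\Ric\ge-K$. Then
\[
j>1\qquad\text{and}\qquad j\ge2-\log\frac m{m-1}.
\]
\end{theorem}

Thus the best exponent tends to $2$ as $m,n\to\infty$. We have not determined it for fixed $m$ and $n$.

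\section{Proof of Theorem \ref{T1}}

We first remove $\bar v$ from an estimate with $\alpha=2$ (Lemmas \ref{L2}--\ref{L4}). A nonlinear barrier then improves this to $\alpha=1$ (Lemmas \ref{L5} and \ref{L6}). Write
\[
q=m-1,\quad N=n-1,\quad X=\frac{|\nabla v|^2}v,\quad Y=\frac{v_t}v,\quad w=Y-X=q\Delta v,
\]
\[
L=\partial_t-qv\Delta-2m\langle\nabla v,\nabla\,\cdot\,\rangle .
\]
The chain rule reads $L\psi(f)=\psi'Lf-qv\psi''|\nabla f|^2$. Unless stated otherwise, constants $C,C_i$ depend only on $n$ and $m$. After replacing $t$ by $t+\epsilon$, and letting $\epsilon\to0$ at the end, we may assume that $v$ is smooth and positive up to $t=0$.

If $d$ is the distance from the centre of a ball of radius $r$ on which $\Ric\ge-K$, then
\begin{equation}\label{lap}
\Delta d^2\le2n(1+\sqrt Kr)
\end{equation}
on this ball. At a contact point on the cut locus we use Calabi's trick and replace $d$ by a smooth upper support function. This is legitimate below, because each barrier is monotone in $d$ in the required direction and each contradiction is strict.

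\begin{lemma}\label{L1}
We have $Lv=-(2m-1)|\nabla v|^2$, $L\log v=-mX$ and $LY=Y^2$. With $A=\nabla^2v+\frac b{2t}g$, we have $q\tr A=w+a/t$, $\nabla P^2=2A\nabla v$ and
\begin{equation}\label{LP}
LP^2=\Big(2q\tr A-\frac{2-b}t\Big)P^2-2qv\big(|A|^2+\Ric(\nabla v,\nabla v)\big)-4qA(\nabla v,\nabla v).
\end{equation}
If $\Ric\ge-K$ and $0<\delta<1$, then $G_\delta=\delta X-Y$ satisfies, wherever it is nonnegative,
\begin{equation}\label{LG}
LG_\delta\le-\nu_\delta G_\delta^2-\delta(1-\delta)X^2+2\delta qK|\nabla v|^2,\qquad\nu_\delta=1+\frac{\delta b}a .
\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow at once from the pressure equation. Put $\mathcal B=|\nabla^2v|^2+\Ric(\nabla v,\nabla v)$. Differentiating the equation and using Bochner's formula gives the identities of \cite[\S3.1]{LNVV}:
\[
LY=Y^2,\qquad Lw=w^2+2q\mathcal B,\qquad
L|\nabla v|^2=2w|\nabla v|^2-2qv\mathcal B-4q\nabla^2v(\nabla v,\nabla v).
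\]
To obtain \eqref{LP}, insert $\nabla^2v=A-\frac b{2t}g$ in the last identity, use $nqb=2a$, and add
$L(bv/t)=-(2q+1)b|\nabla v|^2/t-bv/t^2$.

Next, $G_\delta=-\delta w-(1-\delta)Y$ and $Lw\ge w^2/a-2qK|\nabla v|^2$. Now \eqref{LG} follows from $1/a=1+b/a$, the identity
$\delta w^2+(1-\delta)Y^2=G_\delta^2+\delta(1-\delta)X^2$, and $-w\ge G_\delta$.
\end{proof}

The next lemma is a variant of the Li--Yau localization in which $v$ needs to be bounded only on the set $\{Z>0\}$. The device of cancelling the curvature term by a multiple of $v$ was used for $m<1$ in \cite{QZ}.

\begin{lemma}\label{L2}
Let $\Ric\ge-K$ on $B_{x_0}(r)$, and let $\nu\ge1$, $\kappa,\Lambda>0$, $\Gamma\ge0$. Let $Z$ be a $C^2$ function on $\overline{B_{x_0}(r)}\times[t_1,t_2]$ such that, wherever $Z>0$,
\[
v<\Lambda\qquad\text{and}\qquad LZ\le-\nu Z^2-\kappa X^2+\Gamma|\nabla v|^2 .
\]
Then at $(x_0,t_2)$
\[
Z\le\frac1{\nu(t_2-t_1)}+\frac{\Gamma(\Lambda-v)_+}{2m-1}+C(n,m,\kappa)\Lambda\frac{1+\sqrt Kr}{r^2}.
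\]
\end{lemma}

\begin{proof}
Let $B=B_1+B_2+B_3$, where, for a large constant $D$,
\[
B_1=\frac1{\nu(t-t_1)},\qquad B_2=\frac{D\Lambda(1+\sqrt Kr)r^2}{(r^2-d^2)^2},\qquad B_3=\frac{\Gamma(\Lambda-v)_+}{2m-1}.
\]
The function $B$ is infinite on the parabolic boundary. If $Z<B$ fails somewhere, there is a first contact point. At this point $Z=B>0$, $v<\Lambda$ and $LZ\ge LB$.

By \eqref{lap}, $\Lambda|\nabla B_2|^2\le16B_2^3/D$ and $\Lambda\Delta B_2\le(4n+24)B_2^2/D$. Hence Young's inequality gives
\[
LB_2\ge-\frac{q(4n+24)}DB_2^2-\frac{8m}{\sqrt D}X^{1/2}B_2^{3/2}>-B_2^2-\kappa X^2
\]
if $D=D(n,m,\kappa)$ is large enough. Also $LB_1=-\nu B_1^2$ and $LB_3=\Gamma|\nabla v|^2$. Thus $LZ>-\nu Z^2-\kappa X^2+\Gamma|\nabla v|^2$, a contradiction.
\end{proof}

Put $G=G_{1/2}$ and $\nu=\nu_{1/2}>1$. If $Kr^2\le1$ and $v\le\Lambda$ on $\overline{B_x(r)}\times[t-\tau,t]$, then \eqref{LG} and Lemma \ref{L2} give
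\begin{equation}\label{sup}
G(x,t)\le\frac1\tau+\frac{C\Lambda}{r^2}.
\end{equation}

We next bound $v$ at earlier times by its value at one point. Selecting a point and then comparing with a Barenblatt-type subsolution is the method of DiBenedetto's intrinsic Harnack inequality \cite{D}. Set $\lambda=4nq+5$.

\begin{lemma}\label{L3}
Let $\Ric\ge-1/4$ on $B_{x_0}(3)$, and let $v$ be the pressure of a positive solution on $\overline{B_{x_0}(3)}\times[0,1]$ with $v(x_0,1)\le1/\lambda$. Then $t(1-t)v\le C$ on $B_{x_0}(1/2)\times[0,1]$.
\end{lemma}

\begin{proof}
Let $\rho=1-d(\cdot,x_0)$. Let $\Theta$ be the maximum of $\rho^{\lambda/2}t(1-t)v$ on $\overline{B_{x_0}(1)}\times[0,1]$, attained at $(x_1,t_1)$. It suffices to bound $\Theta$, and we may assume $\Theta\ge1$. Write $\rho_1=\rho(x_1)$, $\tau=t_1(1-t_1)$ and $v_1=v(x_1,t_1)$, so that
\[
v_1\tau=\Theta\rho_1^{-\lambda/2}\ge1 .
\]
By maximality, $v\le2^{2+\lambda/2}v_1$ on $\overline{B_{x_1}(\rho_1/2)}\times[t_1-\tau/2,t_1+\tau/2]$. So \eqref{sup} yields $C_1\ge2$ such that
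\[
v_t\ge\tfrac12|\nabla v|^2-C_1v_1^2/\rho_1^2\qquad\text{on }B_{x_1}(\rho_1/4)\times[t_1,t_1+\tau/2].
\]
Put $s=\rho_1^2/(4C_1v_1)\le\tau/8$ and $r_1^2=sv_1/2=\rho_1^2/(8C_1)$, and let $d=d(\cdot,x_1)$. Integration along geodesics from $x_1$ gives
\[
v(x,t_1+s)\ge v_1-\frac{d^2}{2s}-\frac{v_1}4\ge\frac{v_1}2\qquad\text{for }d<r_1 .
\]

For $t_1+s\le t\le1$ define
\[
\sigma=t-t_1-\frac s2,\qquad r(\sigma)=\min\Big\{2,\ r_1\Big(\frac{2\sigma}s\Big)^{2/\lambda}\Big\},\qquad
\underline v=\frac{r(\sigma)^2-d^2}{\lambda\sigma}.
\]
At $t=t_1+s$ we have $\underline v\le v_1/\lambda$, hence $\underline v<v$. Where $\underline v>0$, \eqref{lap} gives $\Delta d^2\le4n$. Therefore, with left derivatives in time,
\[
\underline v_t-q\underline v\Delta\underline v-|\nabla\underline v|^2
\le\frac{(4nq+4-\lambda)\underline v}{\lambda\sigma}+\frac{2r}{\lambda\sigma}\Big(r'-\frac{2r}{\lambda\sigma}\Big)<0 .
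\]
Since $v>0$, this excludes a first contact point, and $v>\underline v$ up to $t=1$.

We have $r(\sigma)=2$ as soon as $\sigma\ge\frac s2(2/r_1)^{\lambda/2}=C\rho_1^2\tau/\Theta$. At $t=1$ we have $\tau/2\le\sigma\le1$. If $\Theta\ge2C$, it follows that $v(x_0,1)\ge3/\lambda$, contrary to the hypothesis.
\end{proof}

The bound just proved blows up at the final time. We compensate for this with a barrier depending on $\log v$ and $t$.

\begin{lemma}\label{L4}
There is $a_1=a_1(n,m)<1$ such that, in the setting of Theorem \ref{T1},
\[
\tfrac12X-Y\le\frac{a_1}t+C\omega^2v\qquad\text{on }B_p(3R/2)\times(0,T].
\]
\end{lemma}

\begin{proof}
Fix $\eta=\eta(n,m)\in(0,1/2)$ with $a_1:=1/(\nu(1-\eta))<1$. We first show that in the setting of Lemma \ref{L3}, with $v_0=v(x_0,1)$,
\begin{equation}\label{norm}
G(x_0,1)\le a_1+Cv_0 .
\end{equation}
Lemma \ref{L3} and \eqref{sup}, with $r=1/8$ and $\tau=\eta(1-t)/2$, give
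\[
G\le\frac{C_2}{1-t}\qquad\text{on }\overline{B_{x_0}(1/4)}\times[\eta,1).
\]
Choose $\ell_0=\ell_0(n,m)$ so large that $C_2\ell_0^{-4}(4m\ell_0+12q)^2\le1/2$. On this cylinder set
\[
\ell=\log\frac v{2v_0},\qquad\psi(\ell)=C_2\Big(\frac{\ell_+}{\ell_0}\Big)^4,\qquad Z=G-\frac{\psi(\ell)}{1-t}.
\]
Where $Z>0$ we have $\ell<\ell_0$, that is, $v<\Lambda:=2e^{\ell_0}v_0$. At such points $(m\psi'+q\psi'')^2\le\psi/2$ by the choice of $\ell_0$, and so
\[
L\Big(\frac{\psi(\ell)}{1-t}\Big)=\frac{\psi}{(1-t)^2}-\frac{(m\psi'+q\psi'')X}{1-t}\ge-\frac{X^2}8 .
\]
Since $G\ge Z$, \eqref{LG} gives $LZ\le-\nu Z^2-X^2/8+\frac q4|\nabla v|^2$ wherever $Z>0$. By Lemma \ref{L2},
\[
Z(x_0,t)\le\frac1{\nu(t-\eta)}+Cv_0\qquad(\eta<t<1).
\]
For $t$ close to $1$ we have $v(x_0,t)<2v_0$, so $Z(x_0,t)=G(x_0,t)$. Letting $t\to1$ proves \eqref{norm}.

Now let $(x_0,t_0)\in B_p(3R/2)\times(0,T]$, and put $r=1/(8\omega)$ and $\tau=\min\{t_0,\,r^2/(\lambda v(x_0,t_0))\}$. For the metric $r^{-2}g$, the function $\tau r^{-2}v(x,t_0-\tau+\tau t)$ satisfies the hypotheses of Lemma \ref{L3}. Hence \eqref{norm} gives, at $(x_0,t_0)$,
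\[
G\le\frac{a_1}\tau+\frac{Cv}{r^2}\le\frac{a_1}{t_0}+C\omega^2v .\qedhere
\]
\end{proof}

For the rest of this section let $j=2+k$, where either $k=1/N$, or $k=0$ and $m\le2N$.

\begin{lemma}\label{L5}
For $0<\zeta<1$ and all real $\sigma,y$,
\[
2\sigma^2+2k\zeta\sigma(\sigma-y)+k(k+1)\zeta^2(\sigma-y)^2+\frac{2m(2+k\zeta)}{Nq}\,\zeta y\Big(\sigma+\frac{\zeta y}q\Big)\ge0 .
\]
\end{lemma}

\begin{proof}
The first three terms are a positive semidefinite form in $(\sigma,\zeta(\sigma-y))$. So the case $y=0$ is clear, and by homogeneity we may take $y=1$. With $\sigma=-\zeta s$, the left side divided by $\zeta^2$ is
\[
2s^2+2ks(1+\zeta s)+k(k+1)(1+\zeta s)^2-\frac{2(2+k\zeta)}N\Big(1+\frac1q\Big)\Big(s-\frac1q\Big).
\]
Only $s>1/q$ needs attention. For $k=0$ this quadratic has nonpositive discriminant exactly when $m\le2N$. For $k=1/N\le1$, use $(1+\frac1q)(s-\frac1q)\le\frac14(1+s)^2$. The expression is then at least
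\[
2s^2+2ks+k(k+1)-\frac{k(2+k)}2(1+s)^2=(2-k)s^2+k^2-\frac{k^2}2(1+s)^2\ge(2-k-k^2)s^2\ge0 .\qedhere
\]
\end{proof}

Write $S=Y+1/t$ and $\Xi=P^2/v=X+b/t$. Note that $S-\Xi=w+a/t$.

\begin{lemma}\label{L6}
For $0<\gamma<1$ there is $\Lambda=\Lambda(n,m,\gamma)$ with the following property. Let $\Ric\ge-K$ on $B_{x_0}(r)$, and let $v$ be the pressure of a positive solution on $\overline{B_{x_0}(r)}\times[0,T]$. Let $c_0>0$ satisfy $\beta^2\le(1-\gamma)c_0^2$, and set
\[
c(x)=c_0+\frac{\Lambda r}{r^2-d(x,x_0)^2},\qquad\Omega=\{(x,t)\in B_{x_0}(r)\times(0,T]:P\ge cv\}.
\]
If $S>0$ on $\Omega$, then $S>\Phi:=\Xi\,(1-cv/P)^j$ on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{lap} and $\sqrt K\le C\beta\le Cc$, for $\Lambda\ge1$ we have
\begin{equation}\label{c}
|\nabla c|\le Cc^2/\Lambda,\qquad\Delta c\le Cc^3/\Lambda .
\end{equation}
For small $t$ we have $S-\Phi\ge w+a/t>0$ on $\Omega$. For $t$ bounded away from $0$, the set $\Omega$ stays away from $\partial B_{x_0}(r)$. So the subset of $\Omega$ where $S\le\Phi$ is compact. Suppose it is nonempty, and take a point of it with least time. Put
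\[
\zeta=cv/P,\qquad\theta=1-\zeta .
\]
Since $S>0$, we have $0<\zeta<1$ at this point. It is therefore a first contact point, and there
\[
S=\Phi,\qquad\nabla\log S=\nabla\log\Phi,\qquad\mathcal D:=\Xi^{-1}L(\log S-\log\Phi)\le0 .
\]

\emph{Computation of $\mathcal D$.} At the contact point define
\[
z=\frac Pv,\quad\xi=\frac{\nabla v}P,\quad\mu=|\xi|^2,\quad H=\frac A\Xi,\quad\varepsilon=\frac{\zeta\nabla c}{c^2},\quad E=\frac{j\zeta}\theta,
\]
\[
\mathcal R=|H|^2-|H\xi|^2+\Xi^{-2}\Ric(\nabla v,\nabla v).
\]
Define the vector $V$ by $H\xi=\xi+\varepsilon+\theta V$. We have
\[
vz^2=\Xi,\qquad\frac1{t\Xi}=\frac{1-\mu}b,\qquad q\tr H=\theta^j-1,\qquad2+E=\frac{2+k\zeta}\theta .
\]
The gradients of $\log v$, $\log P$ and $\log c$ are $z\xi$, $zH\xi$ and $z\varepsilon$. Hence
\[
\nabla\log\zeta=-z\theta V,\qquad\nabla\log\Phi=z\big(\xi+2\varepsilon+(2+k\zeta)V\big).
\]
Lemma \ref{L1} gives $LS=S(S-2/t)$. Together with \eqref{LP} and the chain rule, this yields
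\begin{align*}
\Xi^{-1}L\log S&=\theta^j-\frac{2(1-\mu)}b+q\,|\xi+2\varepsilon+(2+k\zeta)V|^2,\\
\Xi^{-1}L\log P&=\theta^j-1-\frac{(2-b)(1-\mu)}{2b}-q\big(\mathcal R+\mu-|\varepsilon+\theta V|^2\big),\\
\Xi^{-1}L\log v&=-m\mu,\qquad\Xi^{-1}L\log c=\frac{Lc}{c\,\Xi}+q|\varepsilon|^2,\\
L\log\Phi&=(2+E)L\log P-(1+E)L\log v-E\,L\log c+jq\zeta\,\Xi|V|^2 .
\end{align*}
Write $m=1+q$ and collect the terms that carry a factor $q$. Apart from $q(2+E)\mathcal R$, their sum is $q\mathcal Q$, where, with $U=\xi+\varepsilon+V$,
\begin{align*}
\mathcal Q&=|\xi+2\varepsilon+(2+k\zeta)V|^2+\mu-(2+E)|\varepsilon+\theta V|^2+E|\varepsilon|^2-j\zeta|V|^2\\
&=2|U|^2+2k\zeta\langle U,V\rangle+k(k+1)\zeta^2|V|^2 .
\end{align*}
We arrive at the identity
\begin{equation}\label{D}
\mathcal D=\big(1-\theta^j-j\zeta\theta^{j-1}\big)+(1-\mu)E\Big(\frac12+\frac1b\Big)+E\frac{Lc}{c\,\Xi}+q\big((2+E)\mathcal R+\mathcal Q\big).
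\end{equation}

\emph{Lower bound for $\mathcal D$.} The first term of \eqref{D} is nonnegative, by convexity of $s\mapsto s^j$. The second is at least $(1-\mu)\zeta^2/\theta$. By \eqref{c}, $Lc\ge-C(vc^3+Pc^2)/\Lambda$, so the third is at least $-C\zeta^2/(\Lambda\theta)$. Also $|\varepsilon|\le C/\Lambda$, which we may assume to be at most $1$.

For the last term, take an orthonormal frame in which $\xi=(\sqrt\mu,0,\dots,0)$, and put $y=\sqrt\mu+\varepsilon_1$. As in the proof of Yau's gradient estimate,
\[
|H|^2-|H\xi|^2\ge\mu\sum_{i\ge2}H_{ii}^2\ge\frac{h^2}N,\qquad h:=\sqrt\mu\,(H_{11}-\tr H).
\]
Since $H\xi=\zeta(\xi+\varepsilon)+\theta U$, we have $h=\zeta y+\theta U_1+(y-\varepsilon_1)(1-\theta^j)/q$. Put $h_0=m\zeta y/q$. Then
\[
h-h_0=\theta U_1+\frac{y(\theta-\theta^j)}q-\frac{\varepsilon_1(1-\theta^j)}q .
\]
Using $h_0y\ge0$, $\theta-\theta^j\ge\theta\zeta$ and $1-\theta^j\le j\zeta$, we find
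\[
h^2\ge h_0^2+2h_0(h-h_0)\ge\frac{m^2\mu\zeta^2}{q^2}+2h_0\theta\Big(U_1+\frac{\zeta y}q\Big)-\frac{C\zeta^2}\Lambda .
\]
On the other hand, $K=m^2\beta^2/(Nq^2)$, so
\[
\Xi^{-2}\Ric(\nabla v,\nabla v)\ge-\frac{K\mu\zeta^2}{c^2}\ge-(1-\gamma)\frac{m^2\mu\zeta^2}{Nq^2}.
\]
Therefore
\[
(2+E)\mathcal R\ge\frac{\zeta^2}\theta\Big(\frac{2\gamma m^2\mu}{Nq^2}-\frac C\Lambda\Big)+\frac{2m(2+k\zeta)}{Nq}\,\zeta y\Big(U_1+\frac{\zeta y}q\Big).
\]
The form $\mathcal Q$ is a sum of nonnegative contributions, one from each coordinate. Keep only the first, in which $V_1=U_1-y$. By Lemma \ref{L5}, its sum with the last term above is nonnegative. Altogether
\[
\mathcal D\ge\frac{\zeta^2}\theta\Big(1-\mu+\frac{2\gamma m^2}{Nq}\,\mu-\frac C\Lambda\Big).
\]
Since $0\le\mu\le1$, this is positive for $\Lambda=\Lambda(n,m,\gamma)$ large. This contradicts $\mathcal D\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
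Let $\delta_0=\min\{1/2,1-a_1\}$. By Lemma \ref{L4},
\begin{equation}\label{S}
S\ge\delta_0\Xi-C_3\omega^2v\qquad\text{on }B_p(3R/2)\times(0,T].
\end{equation}
Choose $c_0=C_4\omega$ with $c_0\ge2\beta$ and $\delta_0C_4^2>C_3$. Given $x_0\in B_p(R)$, use Lemma \ref{L6} with $r=R/2$, $\gamma=3/4$ and $k=1/N$. On $\Omega$ we have $\Xi\ge c_0^2v$, so $S>0$ there by \eqref{S}, and the lemma applies.

At $x_0$ we have $c=c_0+2\Lambda/R\le C\omega$. If $P\ge cv$, the lemma gives
\[
\Xi-S\le\Xi\big(1-(1-cv/P)^j\big)\le jcP .
\]
If $P<cv$, then \eqref{S} gives $\Xi-S\le\Xi+C_3\omega^2v\le cP+C_3\omega^2v$. Since $\Xi-S=X-Y-a/t$, both cases yield \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C1} and \ref{C2}]
With $\epsilon=1-1/\alpha$, Young's inequality gives
\[
C\omega P\le\epsilon X+\frac{\epsilon a}t+\frac{C'\omega^2v}\epsilon .
\]
Insert this in \eqref{main} and multiply by $\alpha$ to obtain Corollary \ref{C1}. For Corollary \ref{C2}, let $R\to\infty$ in \eqref{main} at a fixed point.
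\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Along any curve $x(t)$, \eqref{AB} gives $\frac d{dt}\big(t^av(x(t),t)\big)\ge-t^a|\dot x|^2/4$. Integrate along a minimizing geodesic traversed with speed $b\,d(x_1,x_2)\,t^{-a}/(t_2^b-t_1^b)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

By \eqref{LG}, Lemma \ref{L2} applies to $Z=G_\delta$ with any $\Lambda>\bar v$ and any radius. Letting $r\to\infty$ and then $\Lambda\to\bar v$, we obtain, for $0<\delta<1$,
\[
\delta X-Y\le\frac a{(a+\delta b)\,t}+\frac{2\delta(m-1)}{2m-1}K(\bar v-v).
\]
The limit $\delta\to1$ is \eqref{bdd}. The limit $\delta\to0$ shows that bounded solutions satisfy \eqref{BC}.\qed

\section{Proof of Theorem \ref{T3}}

For $\epsilon>0$, the shifted pressure $v(\cdot,t+\epsilon)$ is smooth up to $t=0$. By \eqref{BC} it satisfies $S>Y+1/(t+\epsilon)\ge0$ everywhere. So Lemma \ref{L6} applies to it on every ball and for every $c_0>\beta$.

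At a point $(x_0,t)$ where $P>\beta v$, let first $r\to\infty$ and then $c_0\downarrow\beta$. This gives \eqref{sharp} for the shifted solution. Where $P\le\beta v$, \eqref{sharp} just says $S\ge0$. Letting $\epsilon\to0$ proves the estimate for both values of $j$.

For sharpness we may assume $K=N$. Write hyperbolic space as $dx^2+\cosh^2x\,g_{\mathbb H^{N}}$. Then $u^m=\int_x^\infty\cosh^{-N}s\,ds$ defines a bounded positive stationary solution, and $|\nabla v|/v\to\beta$ as $x\to\infty$. If \eqref{sharp} held with some $\beta'<\beta$, letting $t\to\infty$ would give $|\nabla v|\le\beta'v$, a contradiction.\qed

\section{Proof of Theorem \ref{T4}}

By scaling we may take $K=N$, so that $\beta=Nq/m$. If \eqref{sharp} holds for one exponent, it holds for all larger ones. So we assume that it holds for some $j\in(1,2)$ and derive restrictions on $j$. We shall construct a solution whose mass grows linearly, and show that for small $j$ the estimate forces it to grow faster than it does.

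\medskip\noindent\emph{The manifold.}
Let $\kappa=\tanh\chi(x)$, where $\chi$ is smooth, $0\le\chi'\le1$, $\kappa=-1/2$ for $x\le0$, and $\chi'=1$ for large $x$. Let $M^n=\mathbb R\times\mathbb T^N$ carry the metric $dx^2+f(x)^2g_{\rm flat}$, where $f'/f=\kappa$. Its Ricci eigenvalues are $-N(\kappa'+\kappa^2)$ and $-\kappa'-N\kappa^2$. Both are at least $-N$, since $\kappa'\le1-\kappa^2$. Normalize $f$ so that $\rho=f^N$ satisfies $\rho e^{-Nx}\to1$ as $x\to+\infty$.

For functions of $x$ and $t$, equation \eqref{pme} reads $\rho u_t=(\rho(u^m)_x)_x$. We use the standard theory of bounded weak solutions of such equations (cf.\ \cite{V07}): existence, local equicontinuity, comparison and $L^1_{\rm loc}$ dependence on the data. The last two follow from the $L^1$ estimate with the weight $e^{-\sqrt{1+x^2}}\,dx$, because $\kappa$ and $\kappa'$ are bounded.

\medskip\noindent\emph{The solution.}
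The pressure $(1-e^{\beta x/2-\beta^2t/4})_+$ is an exact solution when $\kappa\equiv-1/2$. On $M^n$ it is thus a solution for $t\le0$, when its support lies in $\{x\le0\}$. It is a supersolution for all $t$, because it is nonincreasing in $x$ and $\kappa\ge-1/2$.

Let $u_*$ be the bounded solution on $M^n\times\mathbb R$ whose pressure $v_*$ equals this function for $t\le0$. By comparison, $v_*\le1$, the support of $u_*(\cdot,t)$ is bounded on the right, and $u_*$ is nondecreasing in $t$. As $t\to\infty$, $u_*^m$ increases to a bounded harmonic function $h\not\equiv0$, so $J=-\rho h'$ is constant. If $\phi$ is smooth, vanishes for $x\le0$ and equals $1$ for $x\ge1$, then
\[
\frac d{dt}\int u_*\phi\rho\,dx=\int u_*^m(\rho\phi')'\,dx\longrightarrow J .
\]
Hence $J\ge0$ and
\begin{equation}\label{mass}
\int_0^\infty u_*\rho\,dx=Jt+o(t).
\end{equation}
Since $h=h(+\infty)+J\int_x^\infty\rho^{-1}$, the limit $\eta_\infty=\lim_{x\to\infty}e^{Nx}h(x)$ lies in $(0,\infty]$ and is at least $J/N$.

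Fix $0<\eta<\eta_\infty$ and put $D=\frac mq\eta^{q/m}$. Choose $x_1,t_1>0$ such that
\begin{equation}\label{edge}
v_*(x_1,t)>De^{-\beta x_1}\qquad\text{for }t\ge t_1 .
\end{equation}

\medskip\noindent\emph{A lower bound.}
Define $\varphi$ on $[0,e^{2-j}]$ by
\[
s=\theta^{j-1}e^{(2-j)\theta},\qquad\varphi(s)=(1-\theta)e^{(2-j)\theta},\qquad0\le\theta\le1,
\]
and extend it by zero. On this interval $\varphi'=-\theta^{2-j}$, so $\varphi$ is concave there and decreases from $1$ to $0$. For $t>t_1$ put
\[
\underline v=De^{-\beta x}\varphi(s),\qquad s=\frac{e^{\beta x}}{\beta^2D(t-t_1)} .
\]
Where $\underline v>0$ one finds
\[
|\underline v_x|=\beta De^{-\beta x}e^{(2-j)\theta},\qquad1-\frac{\beta\underline v}{|\underline v_x|}=\theta,\qquad\underline v_t=\underline v_x^2\,\theta^j .
\]
Thus $\underline v_t=F(|\underline v_x|,\underline v)$, where $F(p,v)=p^2(1-\beta v/p)_+^j$ is nondecreasing in $p$ and nonincreasing in $v$.

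We claim that $v_*\ge\underline v$ for $x\ge x_1$ and $t>t_1$. Let $v\ge v_*$ be the pressure of the bounded positive solution with data $u_*(\cdot,-\tau)+\epsilon$ at time $-\tau<0$. For small $\epsilon$ we have $v\le2$, and \eqref{sharp} gives
\[
v_t\ge F(|v_x|,v)-2/\tau\qquad\text{for }t>0 .
\]
The inequality $v>\underline v-3(t-t_1)/\tau$ holds at $x=x_1$ by \eqref{edge}. It also holds wherever $\underline v=0$, which includes all $x\ge x_1$ when $t$ is near $t_1$. At a first contact point we would have $v\le\underline v$ and $v_x=\underline v_x$, and hence
\[
v_t\le\underline v_t-3/\tau\le F(|v_x|,v)-3/\tau ,
\]
which is impossible. Letting $\epsilon\to0$ and then $\tau\to\infty$ proves the claim.

\medskip\noindent\emph{Conclusion.}
Changing variables from $x$ to $s$ and using $\beta D=N\eta^{q/m}$, we obtain
\[
\int_{x_1}^\infty u_*\rho\,dx\ge\int_{x_1}^\infty\eta^{1/m}e^{-Nx/m}\varphi(s)^{1/q}\rho\,dx=\big(N\eta I_j+o(1)\big)t,
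\qquad I_j=\int_0^{e^{2-j}}\varphi^{1/q}\,ds .
\]
Comparing with \eqref{mass} and letting $\eta\uparrow\eta_\infty$ gives $J\ge N\eta_\infty I_j$. So $J>0$, and since $N\eta_\infty\ge J$, we conclude that $I_j\le1$.

By concavity $\varphi\ge1-se^{j-2}$, so $I_j\ge e^{2-j}q/m$. Hence $j\ge2-\log\frac m{m-1}$. Finally, as $j\downarrow1$, the function $\varphi$ tends to $1$ on $(0,1)$ and to $s(1-\log s)$ on $(1,e)$. So $I_j>1$ for $j$ close to $1$. Therefore \eqref{sharp} fails for such $j$, and in particular for $j=1$.\qed

\end{document}
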